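\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{question}{Question}

\newcommand{\PCF}{\mathsf{PCF}}
\newcommand{\pPCF}{\mathsf{pPCF}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\mathbf{t\!t}}
\newcommand{\fa}{\mathbf{f\!f}}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\md}[1]{\mathsf{#1}}
\newcommand{\Pb}{\mathrm{P}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Col}{\mathcal{C}}

\title[Order and Distance in Finitary Probabilistic PCF]
{Undecidability of Order and Distance\\ in Finitary Probabilistic PCF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
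Loader proved that the observational preorder of finitary $\PCF$ is
undecidable, so that its fully abstract model has no effective
presentation. His theorem does not carry over to probabilistic $\PCF$,
whose contexts can imitate non-sequential functions with small error.
For that language, probabilistic coherence spaces capture observational
equivalence, but neither the observational preorder nor the
observational distance.

We show that no effective model captures either. On recursion-free
Boolean terms, the preorder is decidable at order one and
$\Pi^0_1$-complete at every type of order at least two. The distance
cannot even be approximated: for every $\varepsilon>0$, no algorithm
separates the pairs of terms at distance $1$ from those at distance at
most $\varepsilon$. The proofs use the independence of repeated calls,
which echoes the principle by which Castellan
and Clairambault characterize the absence of interference: threads opened
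by the environment never merge. Along the way we obtain a short proof of
Loader's theorem.
\end{abstract}

\maketitle

\section*{Introduction}

When may a program be replaced with another, and how much can go wrong if
the replacement is only approximate? For higher-order programs, the
standard answers quantify over all contexts. A \emph{fully abstract} model
is meant to remove that quantifier. Jung and Stoughton \cite{JS93} made
this demand precise for $\PCF$: on \emph{finitary} terms, built over the
Booleans without recursion, the order of the model should be computable.
Loader \cite{Loa01} proved that the demand cannot be met.

\emph{Probabilistic choice} reopens the question. It strengthens contexts,
and stronger contexts can make programs easier to compare. With
parallel-or, for instance, the finitary preorder becomes that of finite
Scott domains \cite{Plo77}, which is decidable. Loader's proof depends on
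exact sequentiality, and coins destroy it. No $\PCF$ term with $n$ Boolean
arguments can return $b$ whenever one argument diverges and the others
equal $b$. Reading a random argument does so with probability $1-1/n$.

Probabilistic $\PCF$ ($\pPCF$) is indeed better understood than $\PCF$ in
one respect. Ehrhard, Pagani and Tasson \cite{EPT18} proved that its
observational \emph{equivalence} is equality in probabilistic coherence
spaces \cite{DE11}, with no quotient. They also showed that the order of
that model is not the observational \emph{preorder}. Other full
abstraction results extend the language, with state \cite{DH02} or with
parallel and statistical tests \cite{GL19}, or take a quotient by all tests
\cite{CCPW18}. The observational \emph{distance} was studied by Crubill\'e
and Dal Lago \cite{CDL17}, and Ehrhard \cite{Ehr22} obtained semantic
bounds on it for a restricted class of contexts. To our knowledge, it has
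remained open whether the preorder or the distance can be computed on
finitary terms. The closest negative results need stateful programs
\cite{MO05} or recursive ones \cite{KDG20}; see \cite{DFP26} for recent
work on the latter. Finitary terms have neither feature, so any
undecidability must come from the quantifier over contexts.

To control this quantifier we use the independence of repeated calls, which
is related to an idea of Castellan and Clairambault
\cite{CC24}. They identify programs without interference by the causal
shape of their executions, a condition called \emph{parallel innocence}.
Each thread is a self-contained computation, and threads spawned by the
environment are never merged by the program. From this they derive two
tools. A program factors into a first-order part and independent
sub-programs, one for each argument of each call. Moreover, its extensional
behaviour depends only on its \emph{positions}, which record the calls made
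but not their order.

They use these tools to build contexts. Our aim is to bound what a context
can achieve. In the presence of coins, threads that do not merge are
statistically independent \cite{TO14,CCPW18}. A test can therefore limit
the total error of its argument, and pass this limit down to the
sub-programs. We prove the required facts directly from the operational
semantics.

\medskip\noindent\textbf{Contributions.}
We answer the question of Jung and Stoughton for $\pPCF$, for both the
preorder and the distance. Firstly, we classify the finitary function
types: the preorder is decidable at order one, and $\Pi^0_1$-complete at
\emph{every} type of higher order (Theorem~\ref{th:order}). By contrast,
the preorder of finitary $\PCF$ is decidable up to order three
\cite{Sie92,Sto94}.

Secondly, we prove a gap theorem. Given $\varepsilon>0$, we build
deterministic finitary tests of order four that either succeed with
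certainty on some deterministic argument, or succeed with probability at
most $\varepsilon$ on every probabilistic argument. It is undecidable
which case holds (Theorem~\ref{th:gap}). So the distance cannot be
computed within any additive error below $1/2$
(Theorem~\ref{th:distance}). The gap theorem implies Loader's theorem, and
its proof does not use it.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:lang} presents the language and states the question.
Section~\ref{sec:threads} draws the consequences of the absence of
interference. Section~\ref{sec:order} treats the preorder, and
Section~\ref{sec:distance} the distance. These last two sections are
independent of each other.

\section{$\pPCF$ and its Finitary Fragment}\label{sec:lang}

\subsection{Types and terms}
The \textbf{types} are $A ::= \B \mid \N \mid A\to A$. The \textbf{ground}
types $\B$ and $\N$ have \textbf{order} $0$, and
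$\mathrm{ord}(A\to A')=\max(\mathrm{ord}(A)+1,\mathrm{ord}(A'))$. The
\textbf{terms} are those of the simply-typed $\lambda$-calculus, together
with:
\[
\begin{array}{rl}
\text{\emph{values:}} & \tr,\ \fa,\text{ and the numerals,}\\
\text{\emph{arithmetic:}} & \kw{succ}\,M,\ \kw{pred}\,M,\ \kw{iszero}\,M,\\
\text{\emph{eliminators:}} & \kw{if}\,M\,N_1\,N_2\text{ and }
  \kw{let}\,x=M\,\kw{in}\,N,\text{ with all subterms shown of ground type,}\\
\text{\emph{recursion:}} & \mathcal{Y}M,\text{ and a divergent constant }
  \Omega\text{ at each type,}\\
\text{\emph{coins:}} & \kw{coin}_p:\B\text{ for each rational }p\in[0,1].
\end{array}
\]
A type or term is \textbf{finitary} if it uses neither $\N$, nor
$\mathcal{Y}$, nor any coin other than $\kw{coin}_{1/2}$. A term is
\textbf{deterministic} if it has no coin. We abbreviate
\[
K;L=\kw{if}\,K\,L\,\Omega,\qquad
\kw{check}(K,\tr)=\kw{if}\,K\,\tr\,\Omega,\qquad
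\kw{check}(K,\fa)=\kw{if}\,K\,\Omega\,\tr .
\]

\subsection{Operational semantics}
Evaluation is call-by-name, with \textbf{evaluation contexts}
\[
E::=[\,]\mid E\,N\mid \kw{if}\,E\,N_1\,N_2\mid \kw{let}\,x=E\,\kw{in}\,N
\mid\kw{succ}\,E\mid\kw{pred}\,E\mid\kw{iszero}\,E .
\]
The redexes of $\PCF$ reduce as usual, $\kw{let}\,x=v\,\kw{in}\,N$ reduces
to $N[v/x]$ for a value $v$, and $\Omega$ reduces to itself. The redex
$\kw{coin}_p$ reduces to $\tr$ with probability $p$ and to $\fa$ otherwise.

For $K$ closed of ground type, $\Pb_n(K,v)$ is the probability that $K$
reaches the value $v$ in at most $n$ steps, with $\Pb_{-1}=0$. We set
$\Pb(K,v)=\sup_n\Pb_n(K,v)$, and write $\Pb_n(K)$ and $\Pb(K)$ for the sums
over all $v$. A terminating run of $E[K]$ splits uniquely into a run of $K$
to some value $w$ and a run of $E[w]$. Hence
\begin{align}
\Pb(E[K],v)&=\textstyle\sum_w\Pb(K,w)\,\Pb(E[w],v),\label{eq:seq}\\
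\Pb_n(E[K],v)&\le\textstyle\sum_w\Pb_n(K,w)\,\Pb_n(E[w],v).\label{eq:seqn}
\end{align}
If $K$ is not a value, the last factor of \eqref{eq:seqn} may be replaced
with $\Pb_{n-1}(E[w],v)$.

\subsection{Observational preorder and distance}
We only compare closed terms. A \textbf{context} for type $A$ is then a
term $T$ of ground type whose only possible free variable is $x:A$. For
closed $M,N:A$ we set
\[
M\lesssim N\iff\forall T,\ \Pb(T[M/x])\le\Pb(T[N/x]),\qquad
d(M,N)=\sup_T\,\bigl|\Pb(T[M/x])-\Pb(T[N/x])\bigr| .
\]
Contexts range over the full language, even when $M$ and $N$ are finitary.

\begin{question}
Given closed finitary terms $M$ and $N$, can one decide whether
$M\lesssim N$? Can one compute $d(M,N)$, at least approximately?
\end{question}

\section{Views, Threads and Positions}\label{sec:threads}

We isolate three facts on programs without interference. Each is an
operational counterpart of a notion used in \cite{CC24}.

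\subsection{Views}
Until it calls a free variable, a term knows nothing of its environment.
So its first action has the same distribution in every environment. Below,
$\rho$ ranges over substitutions of closed terms for the free variables.

\begin{lem}\label{lem:head}
Consider a term $T$ of ground type. Then exactly one of the following
holds.
\begin{itemize}
\item[(V)] $T$ is a value.
\item[(R)] $T=E[R]$ for a redex $R$. In that case there are $p\in[0,1]$ and
terms $T_1,T_2$ such that, for all $\rho$, $v$ and $n\ge0$,
\[
\Pb_n(T\rho,v)=p\,\Pb_{n-1}(T_1\rho,v)+(1-p)\,\Pb_{n-1}(T_2\rho,v).
\]
\item[(C)] $T=E[x\,N_1\dots N_k]$, where $x$ is a free variable and the
\textbf{call} $x\,N_1\dots N_k$ has ground type.
\end{itemize}
\end{lem}
\begin{proof}
Descend through evaluation contexts until reaching a redex or a variable.
Substitution preserves evaluation contexts and redexes, and commutes with
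reduction. In (R), take for $T_1,T_2$ the reducts of $T$, which coincide
unless $R$ is a coin.
\end{proof}

A first consequence is the probabilistic form of Milner's context lemma
\cite{Mil77}. It is well known, and we include the usual argument.

\begin{lem}\label{lem:context}
Consider closed terms $M,N:A_1\to\dots\to A_k\to\B$ with $k\ge1$.

Then $M\lesssim N$ iff $\Pb(M\vec F,b)\le\Pb(N\vec F,b)$ for all closed
arguments $\vec F$ and all $b\in\{\tr,\fa\}$.
\end{lem}
\begin{proof}
\emph{Only if.} Use the context $\kw{check}(x\,\vec F,b)$.

\emph{If.} We show $\Pb_n(T[M/x],v)\le\Pb(T[N/x],v)$ for all contexts $T$,
by induction on $n$. Case (V) is clear, and case (R) follows from the
induction hypothesis. In case (C) we have $T=E[x\,\vec F]$. As $M$ is closed
and $k\ge1$, the term $M\vec F$ falls under case (R), which is already
proved for $n$. Therefore
\[
\Pb_n(M\vec F[M/x],b)\le\Pb(M\vec F[N/x],b)\le\Pb(N\vec F[N/x],b).
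\]
The induction hypothesis gives
$\Pb_{n-1}(E[b][M/x],v)\le\Pb(E[b][N/x],v)$. We conclude by
\eqref{eq:seqn} and \eqref{eq:seq}.
\end{proof}

\subsection{Threads}
A test that calls its argument twice opens two threads. With a shared
reference, the second could depend on the first. Without interference they
never merge, and their success probabilities multiply. We exploit this by
running every check twice.

\begin{defi}
A \textbf{protocol} with result $b$ is a Boolean term of the following
shape. It first evaluates $r\ge0$ Boolean terms, once each, through nested
conditionals. Each of the $2^r$ \textbf{leaves} is either $\Omega$ or
\[
\kw{check}(J_1,b_1);\kw{check}(J_1,b_1);\ \dots\ ;
\kw{check}(J_s,b_s);\kw{check}(J_s,b_s);\ b .
\]
The pairs $(J_i,b_i)$ are the \textbf{checks} of that leaf.
\end{defi}

\begin{lem}[Budget lemma]\label{lem:budget}
Consider a closed protocol $K$ with $\Pb_n(K)\ge1-e$, where $0\le e\le1/2$.

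Then $K$ has a leaf, other than $\Omega$, whose checks satisfy
$\sum_i\bigl(1-\Pb_n(J_i,b_i)\bigr)\le e$.
\end{lem}
\begin{proof}
By \eqref{eq:seqn}, $\Pb_n(K)$ is at most a weighted sum of the numbers
$\prod_i\Pb_n(J_i,b_i)^2$, one for each leaf other than $\Omega$. The
weights bound the probabilities of reaching the leaves, and their sum is at
most $1$. So one of these products is at least $1-e$. For that leaf,
\[
\sum_i\bigl(1-\Pb_n(J_i,b_i)\bigr)\le-\sum_i\ln\Pb_n(J_i,b_i)
\le-\tfrac12\ln(1-e)\le e .\qedhere
\]
\end{proof}

With single checks we would only get $-\ln(1-e)$, which exceeds $e$ when
$e>0$. We shall iterate the lemma a number of times chosen by the context,
so we cannot afford any loss.

\subsection{Positions}
Suppose an argument can only return $\tr$. Then the only relevant feature
of a run of a function is the number of calls to that argument.

\begin{lem}\label{lem:positions}
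Consider a closed term $f:\B\to\B$. Then there are \textbf{weights}
$\mu_m\ge0$, for $m\in\N$, with $\sum_m\mu_m\le1$, such that for every
closed $K:\B$ with $\Pb(K,\fa)=0$,
\[
\Pb(f\,K,\tr)=\varphi(\Pb(K,\tr)),\qquad\text{where}\quad
\varphi(t)=\textstyle\sum_m\mu_m t^m .
\]
Every finitely supported probability distribution with rational values is
the family of weights of some $f$.
\end{lem}
\begin{proof}
Reduce the open term $f\,z$, with the extra rule that a call $E[z]$ steps
to $E[\tr]$. Let $\mu_m$ be the probability of reaching $\tr$ after exactly
$m$ calls. By Lemma~\ref{lem:head}, a run of $f\,K$ to $\tr$ arises uniquely
from such a run by inserting, at each call, a run of $K$ to $\tr$. Its
probability is the product of the probabilities of these runs, and summing
gives the formula. For the last claim, let $f$ draw $m$ with probability
$\mu_m$ and then run $z;\dots;z;\tr$ with $m$ copies of its argument $z$.
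\end{proof}

\section{The Observational Preorder}\label{sec:order}

\subsection{Order one}
Here a context only supplies real numbers.

\begin{prop}\label{prop:first}
The relation $\lesssim$ is decidable on closed finitary terms of order one.
\end{prop}
\begin{proof}
Given $M:\B^k\to\B$, reduce $M\,z_1\dots z_k$, branching on both answers at
each call and stopping at $\Omega$. The recursion-free calculus is strongly
normalizing, so this tree is finite. It expresses $\Pb(M\vec K,b)$ as a
computable rational polynomial in the pairs
$(\Pb(K_i,\tr),\Pb(K_i,\fa))$. These pairs lie in the triangle
$\{(p,q)\mid p,q\ge0,\ p+q\le1\}$, and all its rational points occur. By
Lemma~\ref{lem:context} and continuity, $M\lesssim N$ amounts to two
polynomial inequalities on a product of triangles. This is decidable by
Tarski's theorem \cite{Tar51}.
\end{proof}

\subsection{A polynomial inequality}
At order two, Lemma~\ref{lem:positions} shows that a context also supplies
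integers, namely numbers of calls. We reduce from Hilbert's tenth problem:
the set of non-constant integer polynomials with no root in integers is
$\Pi^0_1$-complete \cite{Mat70}. Similar reductions appear in \cite{KDG20},
where integers are enumerated by recursion, and in work on graph densities
\cite{HN11}, from which we borrow the use of a penalty term.

A term cannot observe $m$, only powers $x^m$. But
$(1-x^m)/(1-x)$ tends to $m$ as $x$ tends to $1$, and the penalty will
absorb the difference. Throughout, $0^0=1$.

\begin{lem}\label{lem:poly}
From a non-constant $H_0\in\Z[z_1,\dots,z_s]$, one can compute $k$ and
$\Psi\in\Z[x,y_1,\dots,y_k]$ such that
$\Psi_x(m)=\Psi(x,x^{m_1},\dots,x^{m_k})$, for $m\in\N^k$, satisfies:
\begin{enumerate}
\item $\Psi_x(m)$ is symmetric in $m$, and vanishes unless the $m_i$ are
positive and distinct;
\item if $H_0$ has no integer root, then $\Psi_x(m)\ge0$ for all $m$ and all
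$x\in[0,1]$;
\item otherwise, $\Psi_x(m)<0$ for some $m$ and some rational $x\in(0,1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Set $k=2s$ and $H_1(m)=H_0(m_2-2m_1,\dots,m_k-2m_{k-1})$. Let $Q$ be the
product of the squares of the $k!$ polynomials obtained by permuting the
variables of $H_1$. If $H_0$ has no integer root, then $Q\ge1$ on $\N^k$.
If $z$ is a root, take $L>\max_i|z_i|$, $m_{2i-1}=4^iL$ and
$m_{2i}=2m_{2i-1}+z_i$. This is a root of $Q$ with positive distinct
coordinates.

Let $D$ be the degree of $Q$, and $c$ the sum of the absolute values of its
coefficients. For variables $u_1,\dots,u_k$ with sum $S$, set
\[
G(x,u)=2Q(u)-1+2cD(1-x)(1+2S)^{D+2},\qquad
W(u)=\prod_iu_i\prod_{i<j}(u_i-u_j)^2 .
\]
Let $e$ be the degree of $WG$ in $u$. Define $\Psi$ by substituting
$(1-y_i)/(1-x)$ for $u_i$ in $(1-x)^e\,WG$; this gives an integer
polynomial. From now on put $u_i=1+x+\dots+x^{m_i-1}$. Then
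$(1-x)u_i=1-x^{m_i}$, so
\[
\Psi_x(m)=(1-x)^e\,W(u)\,G(x,u).
\]

\emph{(1)} Both $W$ and $G$ are symmetric, and $W(u)=0$ if some $m_i$ is
zero or two are equal.

\emph{(2)} As $W(u)\ge0$, it suffices to show $G(x,u)\ge0$. If
$x^{m_i}\le1/2$ for some $i$, then $2(1-x)S\ge1$. The last term of $G$ is
then at least $1$, and we are done since $Q\ge0$.

Otherwise $x^{m_i}>1/2$ for all $i$. Then $u_i\le m_i\le2u_i$, and
\[
m_i-u_i\le m_i(1-x^{m_i})=m_i(1-x)u_i\le2(1-x)u_i^2 .
\]
The box $[0,1+2S]^k$ contains $u$ and $m$, and on it the partial
derivatives of $Q$ are bounded by $cD(1+2S)^D$. Hence
$|Q(m)-Q(u)|\le cD(1-x)(1+2S)^{D+2}$, which gives
$G(x,u)\ge2Q(m)-1>0$.

\emph{(3)} Take a root $m$ of $Q$ with positive distinct coordinates. As $x$
tends to $1$, $u$ tends to $m$. So $W(u)$ tends to $W(m)>0$, and $G(x,u)$
tends to $-1$.
\end{proof}

\subsection{Undecidability}
It remains to turn $\Psi$ into two terms.

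\begin{thm}\label{th:order}
Consider a finitary type $A$ of order at least two.

Then $\lesssim$ is $\Pi^0_1$-complete on the closed finitary terms of type
$A$.
\end{thm}
\begin{proof}
\emph{Hardness for $A=(\B\to\B)\to\B$.} Write
$\Psi=\sum_\alpha c_\alpha\,x^{\alpha_0}y_1^{\alpha_1}\cdots y_k^{\alpha_k}$.
For a variable $f:\B\to\B$, let $X_j$ be the term
$(f\,\Omega);\dots;(f\,\Omega);\tr$ with $j$ copies of $f\,\Omega$, and set
\[
Z_\alpha=X_{\alpha_0};(f\,X_{\alpha_1});\dots;(f\,X_{\alpha_k});\tr .
\]
Substitute for $f$ a closed term with weights $\mu$ and series $\varphi$,
and put $x=\varphi(0)=\mu_0$. By Lemma~\ref{lem:positions} and
\eqref{eq:seq}, $X_j$ returns $\tr$ with probability $x^j$, and $Z_\alpha$
with probability $x^{\alpha_0}\prod_{i\ge1}\varphi(x^{\alpha_i})$. Neither
returns $\fa$.

Choose $r$ with $2^r\ge\sum_\alpha|c_\alpha|$. The term $M_+$ takes $f$ and
tosses $r$ fair coins. For each $\alpha$ with $c_\alpha>0$, it runs
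$Z_\alpha$ on $c_\alpha$ of the outcomes. On the remaining outcomes it
diverges. The term $M_-$ is defined likewise from $-\Psi$. Expanding the
series, which converge absolutely, we get
\begin{equation}\label{eq:diff}
\Pb(M_+f,\tr)-\Pb(M_-f,\tr)
=2^{-r}\sum_{m\in\N^k}\mu_{m_1}\cdots\mu_{m_k}\,\Psi_x(m).
\end{equation}
If $H_0$ has no root, this is non-negative for all $f$, so
$M_-\lesssim M_+$ by Lemma~\ref{lem:context}. Otherwise take $m$ and $x$
from Lemma~\ref{lem:poly}(3); by (1), the $m_i$ are positive and distinct.
Let $f^*$ have weight $x$ at $0$ and weight $(1-x)/k$ at each $m_i$. By
Lemma~\ref{lem:poly}(1), only the permutations of $m$ contribute to
\eqref{eq:diff}, and each contribution is negative. So
$M_-\not\lesssim M_+$.

\emph{Hardness for any $A$.} Write $A=A_1\to\dots\to A_n\to\B$, where some
$A_i$ is $C_1\to\dots\to C_p\to\B$ with $p\ge1$. Let $\hat z:C_1$ be the
constant function returning $z$, and set
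\[
M'_\pm=\lambda a_1\dots a_n.\
M_\pm\,(\lambda z.\,a_i\,\hat z\,\Omega\dots\Omega).
\]
Any closed arguments yield a closed $f$, so $M'_-\lesssim M'_+$ if $H_0$ has
no root. Otherwise, the argument
$a_i=\lambda c_1\dots c_p.\,f^*(c_1\,\Omega\dots\Omega)$ yields the same
series as $f^*$, and refutes the inequality.

\emph{Membership.} By Lemma~\ref{lem:context}, $M\not\lesssim N$ is
witnessed by $\Pb(M\vec F,b)>\Pb(N\vec F,b)$ for some $\vec F$ and $b$.
Both sides are the suprema of their values on the finite unfoldings of the
fixpoints in $\vec F$, by continuity and adequacy \cite{DE11}. So $\vec F$
may be taken recursion-free, and then both sides are computable rationals.
\end{proof}

\section{The Observational Distance}\label{sec:distance}

The violations found in Section~\ref{sec:order} may be arbitrarily small.
This leaves room for a model in which distances are computable reals. We
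now exclude this, with a gap of the kind that Condon and Lipton
\cite{CL89} obtained for probabilistic automata.

As in Loader's proof \cite{Loa01}, we start from word rewriting, and the
test applies an unknown term of order three to finitely many tuples of
arguments, using divergence to forbid unwanted calls. Our encoding is
different. It is designed so that only the first call of each sub-program
must be analysed, which lets us carry an error budget through the proof.

\subsection{Rewriting as graph growth}
A \textbf{rewriting problem} consists of a finite alphabet $\Sigma$,
finitely many rules $\ell\to w$ between non-empty words, a non-empty word
$w_0$, and a letter $h$. It is \textbf{positive} if some word derivable from
$w_0$ contains $h$. By Post's encoding of Turing machines \cite{Pos47},
the set of non-positive problems is not recursively enumerable. We fix a
problem.

A \textbf{graph} is a finite directed multigraph with edges labelled in
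$\Sigma$. We use two \textbf{operations}, familiar from the study of path
constraints \cite{AV99}:
\[
\begin{array}{rl}
\md{start}: & \text{add a disjoint path spelling }w_0,\\
\ell\to w: & \text{given a path spelling $\ell$, add a path spelling $w$}\\
& \text{with the same endpoints and with fresh inner vertices.}
\end{array}
\]
A graph is \textbf{sound} if it is acyclic and all its maximal paths spell
words derivable from $w_0$.

\begin{lem}\label{lem:graphs}
The operations preserve soundness. If the problem is positive, they build
from the empty graph a graph with an edge labelled $h$. If it is not, no
sound graph has such an edge.
\end{lem}
\begin{proof}
The case of $\md{start}$ is clear. For a rule, a cycle or maximal path that
uses a new edge runs through the whole new path. Replacing the new path
with the given one turns a cycle into a closed walk of the old graph, so
there is no cycle. It turns a maximal path into an old maximal path, whose
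word rewrites to the original word in one step. For the second claim,
follow a derivation, keeping a path that spells the current word. For the
third, every edge of an acyclic graph lies on a maximal path.
\end{proof}

\subsection{The test}
The argument of the test will be forced to grow a graph. It will represent
edges by bound variables, and perform operations by calling functions
supplied by the test.

\subsubsection{Colours and blocks}
The set of \textbf{colours} is $\Col=\{\tr,\fa\}^2$. A sequence of colours
is \textbf{chained} if the second component of each is the first component
of the next. Its \textbf{ends} are the first component of the first colour
and the second component of the last.

A \textbf{block} is a tuple of six Boolean terms. Two of them form its
\textbf{claim}, and there is one \textbf{certificate} for each colour. For
$c\in\Col$, the block $\langle c\rangle$ has claim $c$, has $\tr$ as its
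$c$-certificate, and has $\Omega$ as its other certificates. We write
$\langle\vec d\,\rangle$ for the sequence of blocks of a sequence $\vec d$
of colours.

\subsubsection{Modes}
The test runs its argument in the following \textbf{modes}, where
$\beta\in\{\tr,\fa\}$, $a\in\Sigma$ and $c\in\Col$:
\[
\md{main}(\beta),\qquad\md{probe}(a,c,\beta),\qquad\md{free},\qquad\md{real}.
\]
The \textbf{target} of $\md{main}(\beta)$ is $\beta$. The target of every
other mode is $\tr$.

For a main or probe mode $m$ and a letter $a'$, we define a block $[a']_m$.
All its components are $\Omega$, with one exception: if
$m=\md{probe}(a,c,\beta)$ and $a'=a$, its $c$-certificate is $\beta$. For a
word $w$, the sequence of blocks $[w]_m$ is defined letter by letter.

\subsubsection{Tools}
There is one \textbf{tool} for each operation, and a further tool
$\md{stop}$. The tool of a rule $\ell\to w$ has input word $\ell$ and output
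word $w$. The tool $\md{start}$ has empty input word and output word $w_0$.
The tool $\md{stop}$ has input word $h$ and no output word.

A tool $g$ takes one block for each letter $\ell_i$ of its input word. We
write $y_{i,c}$ for the $c$-certificate of the $i$-th block. Unless $g$ is
$\md{stop}$, it also takes a continuation $\kappa$, which expects one block
for each letter of the output word. So the types are
\[
g:\B^{6|\ell|}\to(\B^{6|w|}\to\B)\to\B,\qquad\qquad\md{stop}:\B^6\to\B .
\]

In mode $m$, the tool $g$ is implemented by a closed deterministic term
$g^m$. It abstracts over these parameters, and its body is a protocol whose
result is the target of $m$. In main and probe modes, the protocol has a
single leaf. In the other two modes it first evaluates the claims, obtaining
colours $\vec c=c_1\dots c_{|\ell|}$. The checks are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
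\text{mode }m&\text{checks on certificates}&\text{checks on }\kappa\\\hline
\md{main}(\beta)&\text{none}&(\kappa\,[w]_m,\beta)\\
\md{probe}(a,c,\beta)&(y_{i,c},\beta)\text{ for all $i$ with }\ell_i=a
  &(\kappa\,[w]_m,\tr)\\
\md{free}&(y_{i,c_i},\tr)\text{ for all }i
  &(\kappa\,\langle\vec d\,\rangle,\tr)\text{ for all }\vec d\in\Col^{|w|}\\
\md{real}&(y_{i,c_i},\tr)\text{ for all }i
  &(\kappa\,\langle\vec d\,\rangle,\tr)\text{ for all chained }
   \vec d\in\Col^{|w|}\\
&&\quad\text{with the same ends as }\vec c
\end{array}
\]
In real mode, the leaf is $\Omega$ if $\vec c$ is not chained. For
$\md{start}$ the condition on ends is dropped, and for $\md{stop}$ there are
no checks on $\kappa$.

Each mode has one purpose. The main modes force the argument to call a
tool. The probe modes force each certificate to come from an edge with the
right letter. The free mode forces the four certificates of a block to come
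from the same edge. The real mode forces the edges to form a path.

\subsubsection{Rows}
To each edge $j$ of a graph $G$ we attach a block of six variables, whose
$c$-certificate we call $q_{j,c}$. These are the \textbf{edge variables}. A
\textbf{term over $G$} is a Boolean term of the full language whose free
variables are edge variables of $G$ or names of tools.

\begin{defi}
The \textbf{rows} of $G$ are the following. Each has a mode, and gives a
block to each edge.
\begin{itemize}
\item There is one row for each main or probe mode $m$. It gives $[a']_m$ to
each edge labelled $a'$.
\item There is one free row for each map $\gamma$ from edges to colours. It
gives $\langle\gamma(j)\rangle$ to the edge $j$.
\item There is one real row for each map $\nu$ from vertices to
$\{\tr,\fa\}$. It gives $\langle(\nu(u),\nu(v))\rangle$ to each edge from
$u$ to $v$.
\end{itemize}
\end{defi}

A row $\rho$ of mode $m$ acts as a substitution. It replaces the edge
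variables as above, and each tool $g$ with $g^m$. We write $b_\rho$ for the
target of $m$. An edge variable is \textbf{defined} in $\rho$ if it is not
replaced with $\Omega$. In a free or real row, an edge that receives
$\langle c\rangle$ is said to have \textbf{colour} $c$. The rows of the
empty graph are just the modes.

\begin{lem}\label{lem:extend}
Consider a graph $G'$ obtained from $G$ by the operation of a tool $g$,
along the path $j_1\dots j_{|\ell|}$. Let $\vec z$ be the variables of the
new edges, and $\rho$ a row of $G$ of mode $m$. If $\rho$ is free or real,
select the leaf of $g^m$ where each $c_i$ is the colour of $j_i$ in $\rho$.

Then the checks on $\kappa$ at that leaf are exactly the pairs
$(\kappa\,(\vec z\rho'),b_{\rho'})$, with one check for each row $\rho'$ of
$G'$ that extends $\rho$.
\end{lem}
\begin{proof}
A main or probe row has one extension, which gives $[w]_m$ to the new
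edges. A free row has one for each $\vec d\in\Col^{|w|}$. The extensions of
a real row are the valuations of the fresh vertices. They correspond
bijectively to the chained sequences $\vec d$ with the ends of $\vec c$, or
to all chained sequences if $g=\md{start}$.
\end{proof}

\subsection{Honest arguments}
A derivation of $h$ yields a deterministic solution.

\begin{prop}\label{prop:complete}
Assume that the problem is positive.

Then there is a deterministic finitary term $T_0$ over the empty graph such
that $T_0\rho$ evaluates to $b_\rho$ for every row $\rho$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:graphs}, operations build graphs $G_0,\dots,G_n$, where
$G_0$ is empty and $G_n$ has an edge labelled $h$. Let $T_n$ apply
$\md{stop}$ to the variables of that edge. Suppose $G_{t+1}$ comes from
$G_t$ by $g$ along $j_1\dots j_{|\ell|}$. Let $T_t$ apply $g$ to the
variables of these edges and to $\lambda\vec z.\,T_{t+1}$, where $\vec z$
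are the variables of the new edges.

We show by downward induction that $T_t\rho$ evaluates to $b_\rho$ for each
row $\rho$ of $G_t$. In free and real rows the claims are the colours of the
$j_i$. In real rows they are chained, because the $j_i$ form a path. The
checks on certificates succeed by the definition of rows. The checks on
$\kappa$ succeed by Lemma~\ref{lem:extend} and the induction hypothesis.
\end{proof}

\subsection{Arbitrary arguments}
The number of rows grows with the graph. So we cannot bound the error in
each row separately, as the example in the introduction shows. We bound the
\emph{sum} of the errors:
\[
\err_n(T,G)=\sum_{\rho\text{ row of }G}\bigl(1-\Pb_n(T\rho,b_\rho)\bigr).
\]
This quantity is affine in the random choices of $T$ at its head, and
Lemma~\ref{lem:budget} passes it to the arguments of a call.

\subsubsection{Certificates}
Outside the main modes, a tool can only return $\tr$, so calling it reveals
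nothing. Information must come from edge variables.

\begin{lem}\label{lem:cert}
Consider a set $\mathcal{R}$ of rows of $G$, none of them in a main mode,
and a surjective map $b:\mathcal{R}\to\{\tr,\fa\}$. Assume that no edge
variable is defined in all rows of $\mathcal{R}$.

Then $\sum_{\rho\in\mathcal{R}}\bigl(1-\Pb_n(Y\rho,b(\rho))\bigr)\ge1$ for
every term $Y$ over $G$ and every $n$.
\end{lem}
\begin{proof}
By induction on $n$, the case $n=-1$ being clear. We apply
Lemma~\ref{lem:head} to $Y$. A value is wrong in some row, as $b$ is
surjective. In case (R), the sum is an average of two sums covered by the
induction hypothesis. A call to an edge variable diverges in some row.
Finally, let $Y=E[g\,\vec N]$ for a tool $g$. In every row of $\mathcal{R}$,
the call takes at least one step and can only return $\tr$. By
\eqref{eq:seqn} we get
$\Pb_n(Y\rho,b(\rho))\le\Pb_{n-1}(E[\tr]\rho,b(\rho))$, and the induction
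hypothesis applies to $E[\tr]$.
\end{proof}

\subsubsection{Soundness}
Much as in the factorization of \cite{CC24}, we isolate a call, and treat
its arguments as separate programs. Each argument is run in several
threads, and all these threads share one error budget.

\begin{prop}\label{prop:sound}
Assume that the problem is not positive.

Then $\err_n(T,G)\ge1/2$ for every sound graph $G$, every term $T$ over $G$,
and every $n$.
\end{prop}
\begin{proof}
By induction on $n$, for all $G$ and $T$ at once. The case $n=-1$ is clear.
Otherwise we apply Lemma~\ref{lem:head} to $T$. A value misses the target
of one of the two main rows. A call to an edge variable diverges in both. In
case (R), $\err_n(T,G)$ is an average of $\err_{n-1}(T_1,G)$ and
$\err_{n-1}(T_2,G)$.

There remains the case $T=E[g\,\vec N]$ for a tool $g$. Write $Y_{i,c}$ for
the argument passed as $y_{i,c}$, and $K$ for the one passed as $\kappa$, if
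any. Suppose that $\err_n(T,G)<1/2$, and put
$e_\rho=1-\Pb_n(T\rho,b_\rho)$.

\emph{Step 1: the budget.} By \eqref{eq:seqn}, the call $(g\,\vec N)\rho$
converges within $n$ steps with probability at least $1-e_\rho$. It needs at
least one step to reach its protocol. So Lemma~\ref{lem:budget} applies
with $n-1$, and selects in each row a leaf other than $\Omega$. In free and
real rows, write $c_i(\rho)$ for the claims that lead to this leaf. Summing
over rows, we obtain
\begin{equation}\label{eq:budget}
\sum_\rho\ \sum_{(J,b)}\bigl(1-\Pb_{n-1}(J,b)\bigr)\le\sum_\rho e_\rho<\tfrac12,
\end{equation}
where $(J,b)$ ranges over the checks of the leaf selected in $\rho$.

\emph{Step 2: each certificate comes from an edge.} Fix $i$ and $c$. Let
$\mathcal{R}$ consist of the two rows $\md{probe}(\ell_i,c,\beta)$, and of
the free and real rows with $c_i(\rho)=c$. In each of these rows, the
selected leaf checks $Y_{i,c}\rho$. The expected value is $\beta$ in the
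probe rows and $\tr$ in the others. By \eqref{eq:budget} and
Lemma~\ref{lem:cert}, some edge variable is defined in all rows of
$\mathcal{R}$. Being defined in the probe rows, it is $q_{j,c}$ for an edge
$j=j(i,c)$ labelled $\ell_i$. Being defined in the other rows, it gives, for
every free or real row $\rho$:
\begin{equation}\label{eq:claim}
c_i(\rho)=c\quad\Longrightarrow\quad j(i,c)\text{ has colour $c$ in }\rho .
\end{equation}

\emph{Step 3: this edge does not depend on $c$.} Suppose that $j(i,-)$ is
not constant. Then for every edge $j$ we may choose a colour $\gamma(j)$
with $j(i,\gamma(j))\neq j$. Let $\rho$ be the free row of $\gamma$, and put
$c=c_i(\rho)$ and $j=j(i,c)$. By \eqref{eq:claim} we have $\gamma(j)=c$, so
$j(i,\gamma(j))=j$, a contradiction. Write $j_i$ for the constant value of
$j(i,-)$. By \eqref{eq:claim}, $c_i(\rho)$ is the colour of $j_i$ in every
free or real row $\rho$.

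\emph{Step 4: the edges form a path.} In a real row the selected leaf is not
$\Omega$, so the claims are chained. Thus every valuation $\nu$ gives the
same value to the end vertex of $j_i$ and the start vertex of $j_{i+1}$.
These vertices are therefore equal, and $j_1\dots j_{|\ell|}$ is a path
spelling $\ell$.

\emph{Step 5: descent.} If $g=\md{stop}$, then $G$ has an edge labelled $h$,
contradicting Lemma~\ref{lem:graphs}. Otherwise, let $G'$ be the sound graph
obtained by the operation of $g$ along this path, and let $\vec z$ be the
variables of its new edges. Each row of $G'$ extends exactly one row of $G$.
By Step~3 and Lemma~\ref{lem:extend}, the checks on $\kappa$ contribute
exactly $\err_{n-1}(K\,\vec z,G')$ to \eqref{eq:budget}. So this error is
below $1/2$, contradicting the induction hypothesis.
\end{proof}

\subsection{The gap}
We may now assemble the test.

\begin{thm}\label{th:gap}
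From a rewriting problem and a rational $\varepsilon>0$, one can compute a
finitary type $A$ of order three and a closed deterministic finitary term
$M:A\to\B$ such that:
\begin{enumerate}
\item if the problem is positive, then $\Pb(M\,F)=1$ for some closed
deterministic finitary $F:A$;
\item otherwise, $\Pb(M\,F)\le\varepsilon$ for every closed $F:A$ of
$\pPCF$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $A$ be the type of functions from the list $\vec g$ of all tools to
$\B$. A \emph{round} runs $\kw{check}(F\,\vec g^{\,m},b_m)$ for each mode
$m$ in turn, where $b_m$ is the target of $m$. Choose $r$ with
$\exp(-r/2)\le\varepsilon$. The term $M$ takes $F$, runs $r$ rounds, and
returns $\tr$.

For \emph{(1)}, take $F=\lambda\vec g.\,T_0$ from
Proposition~\ref{prop:complete}. For \emph{(2)}, put
$\pi_m=\Pb(F\,\vec g^{\,m},b_m)$. Apply Proposition~\ref{prop:sound} to the
term $F\,\vec g$ over the empty graph, and let $n$ tend to infinity. This
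gives $\sum_m(1-\pi_m)\ge1/2$. By \eqref{eq:seq},
$\Pb(M\,F)=(\prod_m\pi_m)^r\le\exp(-r/2)$.
\end{proof}

\begin{rem}
Take $\varepsilon=1/2$. A deterministic program converges with probability
$0$ or $1$. So the problem is positive iff $M\,F$ converges for some $\PCF$
term $F$, that is, iff $M$ is not equivalent to $\lambda F.\,\Omega$ in
$\PCF$. This is Loader's theorem.
\end{rem}

Finally, we pass from arguments to arbitrary contexts.

\begin{thm}\label{th:distance}
Consider a rational $\varepsilon\in(0,1)$, and pairs $(M,N)$ of closed
deterministic finitary terms of order four.

Then no recursively enumerable set contains every pair with
$d(M,N)\le\varepsilon$ and no pair with $d(M,N)=1$. In particular, no
algorithm computes $d$ on finitary terms within a fixed additive error
$\delta<1/2$.
\end{thm}
\begin{proof}
Take $M$ from Theorem~\ref{th:gap} and $N=\lambda F.\,\Omega$. If the
problem is positive, the context $x\,F$ shows that $d(M,N)=1$.

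Otherwise, we claim that $\Pb_n(T[M/x])\le\Pb(T[N/x])+\varepsilon$ for every
context $T$, by induction on $n$. Case (V) is clear, and case (R) follows by
averaging. In case (C) we have $T=E[x\,F]$, and
$\Pb_n(T[M/x])\le\Pb(M\,F[M/x])\le\varepsilon$ by \eqref{eq:seqn}. Moreover
$N\lesssim M$ by Lemma~\ref{lem:context}. Hence $d(M,N)\le\varepsilon$.

A set as in the statement would thus enumerate the non-positive problems.
An algorithm with error $\delta<1/2$ would give such a set for any
$\varepsilon<1-2\delta$.
\end{proof}

This answers both parts of our question negatively. In a model of $\pPCF$
that is inequationally fully abstract, the order between denotations of
finitary terms is not recursively enumerable, already at type
$(\B\to\B)\to\B$. Likewise, every sound and effective proof system for upper
bounds on $d$ fails to derive any bound below $1$ for some pair of finitary
terms at distance at most $\varepsilon$.

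\section{Conclusion}

Coins let contexts approximate functions that are not sequential. They do
not let contexts share information between threads, and this restriction
suffices to make the order and the distance uncomputable. The two proofs use
it differently. For the order, it reduces a function to the distribution of
its number of calls, which brings integers into the problem. For the
distance, it makes repeated checks independent, so that a finite test
controls the total error of an argument of any size.

The classification is complete for the preorder, but not for the distance.
Theorem~\ref{th:gap} cannot hold as stated for tests of order three, since
the existence of a successful deterministic argument is then decidable
\cite{Sie92,Sto94}. A gap at order two or three would need probabilistic
witnesses, and we do not know whether there is one. Nor do we know whether
the distance is uncomputable at some fixed type, as the type in
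Theorem~\ref{th:gap} depends on the rewriting problem.

\end{document}
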